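\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tester}{\mathsf{WalkBucket}}
\newcommand{\walk}{\mathsf{Walk}}
\newcommand{\bucket}{\mathsf{Bucket}}
\newcommand{\pcond}{\mathsf{PCOND}}
\newcommand{\accept}{\mathsf{Accept}}
\newcommand{\reject}{\mathsf{Reject}}

\title{On Instance-Optimal Testing of Samplers}
\author{Claude}
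\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many queries it takes to test that a sampler follows a given target distribution, when the tester can draw samples and can condition the sampler on sets from a given family. Known bounds for restricted families treat one oracle at a time, and either the worst target or a special class of targets. We show that a single semidefinite program determines the query complexity for every target with no point of mass above $1/2$ and for every family closed under taking subsets. This includes pair conditioning on an arbitrary graph. The characterization is tight up to a constant factor in the distance $\eta$ and a polylogarithmic factor in the value of the program. These losses do not depend on the size of the domain. For pair oracles we also show that multiplicative tolerance raises the cost at most quadratically, up to logarithms, at fixed $\eta$. As one application, a biased product distribution on $\{0,1\}^n$ has pair-conditioning complexity $\tilde\Theta(n^{1/5}/\eta^2)$, against $\tilde\Theta(\sqrt n/\eta^2)$ for the worst target.
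\end{abstract}

\section{Introduction}

A constrained sampler receives a formula and a weight function, and should output each solution with probability proportional to its weight. Let $\Omega\subseteq\{0,1\}^n$ be the set of solutions, $\cP$ the intended distribution, and $\cQ$ the distribution actually produced. Fast samplers are often heuristics, so one wants a test that returns $\accept$ if $\cQ=\cP$ and $\reject$ if $\dtv(\cP,\cQ)>\eta$. With ordinary samples, such a test can need exponentially many draws. The testers of \cite{CM19,MPC20,PM22} avoid this cost by adding constraints that make the sampler draw from $\cQ$ conditioned on a chosen pair of solutions. The last of them, $\mathsf{Barbarik3}$ of Pote and Meel \cite{PM22}, uses a number of queries linear in $n$, and it also accepts samplers that are multiplicatively close to $\cP$.

A user of such a test has one particular target, and a sampler that supports one particular kind of conditioning. How many queries does this instance need, and which test achieves that number? For ordinary samples, Valiant and Valiant \cite{VV17} answered the question with a truncated $\ell_{2/3}$ norm of $\cP$. To our knowledge, no comparable answer was known for pair conditioning or for any other restricted conditional oracle.

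We answer it for all \emph{hereditary} oracles, meaning that a subset of an allowed conditioning set is also allowed. The answer is the value $\kappa(\eta)$ of a semidefinite program (Definition~\ref{def:program}). The program searches for the covariance of a random perturbation of $\log\cP$ that is large, yet hard to see both in ordinary samples and inside every allowed set. We prove that the optimal number of queries $q(\eta)$ satisfies
\[
c\,\kappa(65\eta)\;\le\; q(\eta)\;\le\; C\,\kappa(\eta/32)\,\log^5\kappa(\eta/32)
\]
for absolute constants $c,C>0$.

Our contributions are as follows.
\begin{enumerate}
\item We give a tester, $\tester$, that attains the upper bound. Like $\mathsf{Barbarik3}$, it combines a test of bucket masses with conditional comparisons, but the buckets and the comparisons are now derived from the program. So this two-part design is nearly optimal on every instance.
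\item We prove the lower bound against adaptive testers, for every family of conditioning sets, hereditary or not. A lower bound can therefore be obtained by writing down one vector for each point of $\Omega$.
\item For every pair oracle, we show that $\tilde O(\kappa^2/\eta^2)$ queries suffice to accept all samplers with $d_\infty(\cP,\cQ)\le\eta/512$ as well.
\item We evaluate the program in several settings. This gives new tight bounds. It also shows that testing with the coordinate oracle needs only a spectral gap, where earlier testers assumed approximate tensorization of entropy.
\end{enumerate}

Section~\ref{sec:prelim} fixes notation and reviews earlier work. Section~\ref{sec:main} presents the tester and the lower bound, Section~\ref{sec:eval} evaluates the program, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in Appendix~\ref{sec:missing}.

\section{Notation and preliminaries}\label{sec:prelim}

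\paragraph{Probability distributions}
The domain $\Omega$ is any finite set. The target $\cP$ is known and is positive on $\Omega$. The distribution $\cQ$ on $\Omega$ is unknown and arbitrary, and $f=\cQ/\cP$ is its density. We write $\cP_S$ for $\cP$ conditioned on $S$, and $\cP^{\cA}$ for the distribution induced on the cells of a partition $\cA$. Expectations over points are under $\cP$ unless stated otherwise. The letters $c,C$ denote positive absolute constants, and $\tilde O,\tilde\Theta$ hide polylogarithmic factors.

We use the total variation distance $\dtv$, the multiplicative distance $d_\infty(\cP,\cQ)=\max_x|f(x)-1|$, and the squared Hellinger distance $H^2(p,p')=1-\sum_x\sqrt{p(x)p'(x)}$. Recall that $H$ is a metric, that it obeys data processing, and that $H^2\le\dtv$. Data processing gives, for every event $E$,
\begin{equation}\label{eq:event}
p'(E)\le 2p(E)+4H^2(p,p').
\end{equation}

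\paragraph{Tools used in the analysis}
Tests err with probability at most $1/3$ unless stated otherwise. Repeating a test $O(\log(1/\delta))$ times reduces the error to $\delta$.

\begin{prop}[\cite{VV17}]\label{prop:vv}
For a known distribution $p$, $O\big((\sum_i p_i^{2/3})^{3/2}/\gamma\big)$ samples from $p'$ suffice to distinguish $p'=p$ from $\dtv(p,p')^2\ge\gamma$.
\end{prop}

\begin{prop}\label{prop:small}
For a known distribution $p$ on $b$ points, $O(b/\gamma)$ samples from $p'$ suffice to distinguish $p'=p$ from $H^2(p,p')\ge\gamma$.
\end{prop}
Indeed, the empirical distribution $\hat p$ of $j$ samples has $\E H^2(\hat p,p')\le\E\chi^2(\hat p\|p')\le b/j$. Markov's inequality and the triangle inequality finish the argument.

The next two tools are known. The first is a subadditivity bound of the kind in \cite{J09,FHQR24}, and the second is Levin's work investment strategy \cite{G17}. We prove the forms we need in Appendix~\ref{app:tools}.

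\begin{prop}\label{prop:chain}
Let $\mu,\nu$ be laws of a finite sequence $Y_1,Y_2,\dots$ with finitely many values, each given by conditional kernels. Let $h_i=H^2(\mu(\cdot|Y_{<i}),\nu(\cdot|Y_{<i}))$. Then $H^2(\mu,\nu)\le88\,\E_\mu\min(1,\sum_ih_i)$.
\end{prop}

\begin{prop}\label{prop:levin}
Suppose that we can draw a random experiment using at most one query, and that each experiment has an unknown signal $z\in[0,1]$. Suppose that, for some $a\ge1$ and every $\gamma\in(0,1]$, an experiment can be tested with $O(a/\gamma)$ queries so as to distinguish $\cQ=\cP$ from $z\ge\gamma$. Then for $\mu\in(0,1)$, $O(a\mu^{-1}\log^3(2/\mu))$ queries distinguish $\cQ=\cP$ from $\E z\ge\mu$ with error at most $0.05$.
\end{prop}

\subsection{Testing with the help of oracles}

Fix a family $\cS$ of nonempty subsets of $\Omega$ that contains the singletons. A \emph{query} returns either a sample from $\cQ$ or, for a chosen $S\in\cS$, a sample from $\cQ_S$. If $\cQ(S)=0$, the oracle may return any point of $S$. The family is \emph{hereditary} if it is closed under taking nonempty subsets. Let $q(\eta)$ be the least number of queries of an adaptive tester that accepts $\cQ=\cP$ and rejects every $\cQ$ with $\dtv(\cP,\cQ)>\eta$.

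Conditional sampling was introduced in \cite{CFGM16,CRS15}. Several well-studied oracles are hereditary.
\begin{itemize}
\item If $\cS$ contains only singletons, we have ordinary sampling, for which instance-wise bounds appear in \cite{VV17,BCG19}.
\item If $\cS$ contains all sets, then $\tilde O(1/\eta^2)$ queries suffice \cite{FJOPS15}.
\item If $\cS$ consists of all sets of size at most two, we have $\pcond$. Narayanan \cite{N21} proved that the worst target on $\{0,1\}^n$ needs $\tilde\Theta(\sqrt n/\eta^2)$ queries.
\item If only pairs that differ in one bit are allowed, we have the \emph{coordinate oracle}. Blanca et al.\ \cite{BCSV23} gave a tester for targets with approximate tensorization of entropy. Gay et al.\ \cite{GHKO25} extended it to mixtures of such targets, by combining a local test with a test of the mixture weights.
\end{itemize}
Kleinberg et al.\ \cite{KSTV26} consider arbitrary families $\cS$, for the task of learning $\cQ$.

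\section{$\tester$: an algorithm for testing samplers}\label{sec:main}

We define the program, outline the tester and state the theorems. The proofs follow.

\subsection{Algorithm outline}

An \emph{embedding} $v$ assigns to each $x\in\Omega$ a vector $v_x$ in a Euclidean space of any dimension. Put $\Var_S(v)=\frac12\E_{x,y\sim\cP_S}\|v_x-v_y\|^2$, where $x$ and $y$ are independent.

\begin{definition}\label{def:program}
For $\eta\in(0,1]$, an embedding is \emph{$\eta$-feasible} if $\|v_x\|\le1$ for all $x$ and $\E\|v_x\|\ge\eta$. Let
\[
\Gamma(v)=\big(\E_{x,y\sim\cP}\ip{v_x}{v_y}^2\big)^{1/2}=\big\|\E\,v_xv_x^{\top}\big\|_F,
\qquad
\Lambda(v)=\max_{S\in\cS}\Var_S(v).
\]
Let $\lambda(\eta)$ be the minimum of $\max(\Gamma(v),\Lambda(v))$ over $\eta$-feasible $v$, and let $\kappa(\eta)=1/\lambda(\eta)$.
\end{definition}

This is a semidefinite program in the Gram matrix $K_{xy}=\ip{v_x}{v_y}$. Indeed, $\Gamma$ is a Euclidean norm of $K$, each $\Var_S$ is linear in $K$, and feasibility reads $K\succeq0$, $K_{xx}\le1$ and $\E\sqrt{K_{xx}}\ge\eta$. A constant embedding shows that $\kappa(\eta)\ge1/\eta^2$.

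\begin{thm}\label{thm:main}
Let $\cP$ be a target and $\cS$ a family of conditioning sets.
\begin{enumerate}
\item If $\max_x\cP(x)\le1/2$ and $0<\eta\le1/65$, then $q(\eta)\ge c\,\kappa(65\eta)$.
\item If $\cS$ is hereditary and $0<\eta<1$, then $q(\eta)\le C\kappa\log^5\kappa$, where $\kappa=\kappa(\eta/32)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:tolerant}
Suppose that all sets in $\cS$ have size at most two. Let $0<\eta<1$ and $\kappa=\kappa(\eta/32)$. There is a tester with $O(\kappa^2\eta^{-2}\log^3\kappa)$ queries that accepts if $d_\infty(\cP,\cQ)\le\eta/512$ and rejects if $\dtv(\cP,\cQ)>\eta$.
\end{thm}

The upper bounds use the following parameters:
\begin{equation}\label{eq:params}
\sigma=\frac{\eta}{32},\quad \lambda=\frac1\kappa=\lambda(\sigma),\quad \theta=\frac{\lambda^2}{256\sigma},\quad L=8\ln\frac1\theta,\quad t=40L\sigma^2\kappa,\quad N=\Big\lceil\frac{10^5}{\sigma^2}\Big\rceil .
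\end{equation}
Note that $1\le L=O(\log\kappa)$ and $Nt=O(\kappa\log\kappa)$.

\paragraph{Weights}
For a distribution $\omega$ on $\cS$, let $\cE(v)=\sum_S\omega_S\Var_S(v)$. The function $\Gamma+\cE$ is linear in $\omega$ and convex in $K$, and both range over compact convex sets. By the minimax theorem we can fix $\omega$ so that
\begin{equation}\label{eq:dual}
\Gamma(v)+\cE(v)\ge\lambda\qquad\text{for every $\sigma$-feasible $v$.}
\end{equation}
A similar duality between embeddings and weights appears in the fastest mixing Markov process problem \cite{SBXD06}.

\paragraph{The walk}
Choose $R\ge\max_x\sum_{S\ni x}\omega_S/\cP(S)$ so that $m=Rt$ is an integer. A step from $x$ selects the set $S\ni x$ with probability $\omega_S/(R\,\cP(S))$ and moves to a sample from $\cP_S$. With the remaining probability it selects nothing and stays at $x$. A \emph{walk} $X_0,\dots,X_m$ consists of $m$ steps, and simulating it takes no queries. A walk started from $\cP$ selects $t$ sets in expectation.

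The transition matrix $W$ is reversible with respect to $\cP$. In $L^2(\cP)$ we have $\cE(g)=R\ip{g}{(I-W)g}$ for scalar $g$. Also $\cE(g)\le\sum_S\omega_S\E_{\cP_S}g^2\le R\|g\|^2$, so the spectrum of $W$ lies in $[0,1]$. Let $J(x,y)=\cP(x)W^m(x,y)$, which is a symmetric distribution. The \emph{drift} of $\cQ$ is
\[
D(\cQ)=\tfrac12\sum_{x,y}J(x,y)\big(\sqrt{f(x)}-\sqrt{f(y)}\big)^2=\ip{\sqrt f}{(I-W^m)\sqrt f}.
\]

The tester has two subroutines. $\walk$ rejects every $\cQ$ of large drift. $\bucket$ rejects every $\cQ$ that has small drift and is far from $\cP$.

\begin{algorithm}[h]
\caption{$\tester(\cP,\cQ,\cS,\eta)$}
\begin{algorithmic}[1]
\State Set the parameters by \eqref{eq:params} and the weights $\omega$ by \eqref{eq:dual}
\State Run $N$ independent walks from samples of $\cQ$, and list the selected sets with multiplicity \Comment{$\walk$}
\If{the list has more than $100Nt$ entries} \Return $\reject$ \EndIf
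\State If the list is nonempty, apply Proposition~\ref{prop:levin} to the coins (Lemma~\ref{lem:coin}) of uniformly random entries
\State Apply Proposition~\ref{prop:levin} to the random partitions of Lemma~\ref{lem:partition} \Comment{$\bucket$}
\State \Return $\reject$ if either application rejects, and $\accept$ otherwise
\end{algorithmic}
\end{algorithm}

\subsection{Lower bound}

We prove part 1 of Theorem~\ref{thm:main}. In this subsection and in Appendix~\ref{app:square}, $\sigma=65\eta$ and $\lambda=\lambda(\sigma)$.

Since no point has mass above $1/2$, some set $A$ has $1/4\le\cP(A)\le3/4$. The distribution with density $1+6\eta(\mathbf 1_A-\cP(A))$ is at distance more than $\eta$ from $\cP$. Conditioned on any set, its likelihood ratio to $\cP$ is $1\pm O(\eta)$. Each query thus adds $O(\eta^2)$ to the KL divergence of the transcripts, and $q(\eta)\ge c/\eta^2$. This settles the case $\lambda\ge\sigma^2/256$, so we assume $\lambda<\sigma^2/256$.

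Let $w$ be an optimal embedding, scaled down so that $\E\|w_x\|=\sigma$. It is tempting to perturb $\log\cP$ by a Gaussian linear function of $w_x$. But a tester could then add up the vectors of its samples, find a direction in which the perturbation varies quickly, and aim its conditional queries there. We prevent this by squaring the vectors. Define symmetric matrices
\[
V_x=\frac{w_xw_x^{\top}}{\|w_x\|},\qquad \bar V=\E V_x,\qquad U_x=\tfrac12(V_x-\bar V),
\]
with $V_x=0$ if $w_x=0$. We regard them as vectors under the Frobenius inner product. Each difference $U_x-U_y$ has rank at most two. The following lemma is proved in Appendix~\ref{app:square}.

\begin{lem}\label{lem:square}
The embedding $U$ has the following properties.
\begin{enumerate}
\item[(a)] $\|U_x\|\le1$, $\E U_x=0$, and $s:=\E\|U_x\|\ge\sigma/4$.
\item[(b)] $\Gamma(U)\le\lambda$ and $\Lambda(U)\le\lambda$.
\item[(c)] If $T\lambda\le1$ and $x_1,\dots,x_T\sim\cP$ are independent, then $G=\sum_iU_{x_i}$ satisfies $\|G\|_{\op}\le2$ with probability at least $1-3T^2\lambda^2$.
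\end{enumerate}
\end{lem}

Let $\xi$ be a standard Gaussian vector in the space of symmetric matrices. Define
\[
F(x)=\exp\big(\ip{\xi}{U_x}-\tfrac12\|U_x\|^2\big),\qquad Z=\E_xF(x),\qquad \cQ_\xi(x)=\cP(x)F(x)/Z.
\]
Below we repeatedly use $e^z\le1+z+z^2$ for $|z|\le1$.

\paragraph{The sampler $\cQ_\xi$ is far}
For $a=\|U_x\|\le1$ we have $\E_\xi|F(x)-1|=2\dtv(\mathcal N(0,1),\mathcal N(a,1))\ge a/2$ and $\E_\xi(F(x)-1)^2=e^{a^2}-1\le2a^2$. So $Y=\E_x|F(x)-1|$ has $\E Y\ge s/2$ and, by Minkowski's inequality, $\E Y^2\le2s^2$. The Paley--Zygmund inequality gives $\Pr[Y\ge s/4]\ge1/32$.

Next, $\E(Z-1)^2=\E_{x,y}(e^{\ip{U_x}{U_y}}-1)\le\lambda^2$. Hence $\Pr[|Z-1|\ge s/8]\le64\lambda^2/s^2\le1/64$. Finally, $2\dtv(\cP,\cQ_\xi)\ge Y-|Z-1|$. Therefore, with probability at least $1/64$,
\[
\dtv(\cP,\cQ_\xi)\ge s/16\ge\sigma/64>\eta.
\]

\paragraph{The sampler $\cQ_\xi$ is hard to detect}
Fix a tester with at most $T$ queries, where $\alpha=T\lambda\le1$. We give it $T$ samples $x_1,\dots,x_T$ at the start and let it make $T$ conditional queries. Put $G=\sum_iU_{x_i}$. Consider three joint laws of $\xi$ and the transcript.
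\begin{itemize}
\item[$\mathcal L_1$:] $\xi\sim\mathcal N(0,I)$. The samples and the conditional answers come from $\cQ_\xi$.
\item[$\mathcal L_2$:] The samples come from $\cP$, and then $\xi\sim\mathcal N(G,I)$. Conditional answers come from $\cQ_\xi$.
\item[$\mathcal L_3$:] As in $\mathcal L_2$, except that conditional answers come from $\cP$.
\end{itemize}
Under $\mathcal L_3$ the tester sees exactly what it sees when $\cQ=\cP$.

The laws $\mathcal L_1$ and $\mathcal L_2$ differ only in the law of $(\xi,x_1,\dots,x_T)$, and
\[
\ln\frac{d\mathcal L_2}{d\mathcal L_1}=-\sum_{i<j}\ip{U_{x_i}}{U_{x_j}}+T\ln Z .
\]
The sum has mean zero under $\mathcal L_2$. Let $b_y=\E_x\ip{U_x}{U_y}^2$. By (a) and (b), $b_y\le\lambda$ and $\E b_y\le\lambda^2$. Thus
\[
\E_{\mathcal L_2}Z=\E_y\big(\E_xe^{\ip{U_x}{U_y}}\big)^T\le\E_y(1+b_y)^T\le\E_y(1+2Tb_y)\le1+2T\lambda^2 .
\]
Jensen's inequality gives $\mathrm{KL}(\mathcal L_2\|\mathcal L_1)\le2\alpha^2$, so $\dtv(\mathcal L_1,\mathcal L_2)\le\alpha$ by Pinsker's inequality.

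To compare $\mathcal L_2$ and $\mathcal L_3$, condition on samples for which $\|G\|_{\op}\le2$. Write $\xi=G+\zeta$ and $\ln F(y)=\psi(y)+\ip{\zeta}{U_y}$, where $\psi(y)=\ip{G}{U_y}-\frac12\|U_y\|^2$. Since $U_x-U_y$ has rank at most two,
\[
|\psi(x)-\psi(y)|\le(\sqrt2\|G\|_{\op}+1)\|U_x-U_y\|\le4\|U_x-U_y\|.
\]
Fix $S\in\cS$, and let $\psi_S$ and $U_S$ be the means of $\psi$ and $U$ under $\cP_S$. By Jensen's inequality,
\begin{align*}
\E_\zeta\mathrm{KL}\big(\cP_S\|(\cQ_\xi)_S\big)
&=\E_\zeta\ln\E_{y\sim\cP_S}\exp\big(\psi(y)-\psi_S+\ip{\zeta}{U_y-U_S}\big)\\
&\le\ln\E_{y\sim\cP_S}\exp\big(\psi(y)-\psi_S+\tfrac12\|U_y-U_S\|^2\big).
\end{align*}
The last exponent is bounded by an absolute constant. Its mean and its second moment are both $O(\Var_S(U))$. So the right side is at most $C\lambda$.

Under $\mathcal L_3$ the tester's choices of sets are independent of $\zeta$. The chain rule therefore bounds the conditional divergence $\mathrm{KL}(\mathcal L_3\|\mathcal L_2)$ by $CT\lambda$. Together with (c), this gives $\dtv(\mathcal L_2,\mathcal L_3)\le3\alpha^2+\sqrt{C\alpha}$.

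Now repeat an optimal tester a constant number of times, so that it errs with probability at most $1/256$. It rejects with probability at most $1/256$ under $\mathcal L_3$, and at least $\frac1{64}\cdot\frac{255}{256}$ under $\mathcal L_1$. These differ by more than $1/100$. Hence $\alpha\ge c$, which proves $q(\eta)\ge c/\lambda$. \qed

\subsection{The $\walk$ subroutine}

We return to the parameters in \eqref{eq:params}.

\begin{lem}\label{lem:walk}
Let $\cS$ be hereditary. $\walk$ makes $O(\kappa\log^5\kappa)$ queries. With probability at least $0.9$, it passes if $\cQ=\cP$, and it rejects if $D(\cQ)>\sigma^2$.
\end{lem}

Put $h(S)=H^2(\cP_S,\cQ_S)$, with $h(S)=0$ if $\cQ(S)=0$. The selected sets may be huge, so we reduce each of them to a two-outcome experiment. A \emph{coin} in $S$ is a pair $(A,B)$ of disjoint subsets of $S$. It is flipped by querying $A\cup B$ and noting which side the answer lies in. This is the only use of heredity. The signal $h(A,B)$ is the squared Hellinger distance between the laws of a flip under $\cP$ and under $\cQ$. It is $0$ if $\cQ(A\cup B)=0$.

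\begin{lem}\label{lem:coin}
For every $S\in\cS$ and $\beta\in(0,1/2]$, one query suffices to draw a random coin $(A,B)$ in $S$ such that $h(S)\le C\ln(1/\beta)\,\E h(A,B)+2\beta$.
\end{lem}
The proof is in Appendix~\ref{app:coin}.

\begin{proof}[Proof of Lemma~\ref{lem:walk}]
Let $M=100Nt$. If $\cQ=\cP$, the list has expected length $Nt$, so it exceeds $M$ with probability at most $0.01$.

Suppose that $D(\cQ)>\sigma^2$. For the analysis, consider a second walk that selects sets by the same rule but resamples from $\cQ_S$ instead of $\cP_S$. (If $\cQ(S)=0$, let it use $\cP_S$.) This walk is reversible with respect to $\cQ$. Start both walks from $\cQ$. The endpoints of the tester's walk have law $J_f(x,y)=f(x)J(x,y)$, while those of the second walk have a symmetric law $J'$. Hence
\[
D(\cQ)=H^2(J_f,J_f^{\top})\le4H^2(J_f,J')\le352\,\E\min\Big(1,\sum_{S\text{ selected}}h(S)\Big).
\]
The first inequality is the triangle inequality. The second is data processing followed by Proposition~\ref{prop:chain}, and its expectation is over the tester's walk.

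By Chebyshev's inequality and the choice of $N$, with probability at least $0.99$ the values $h(S)$ in the list sum to at least $1$. Then either the list is too long and we reject, or a uniformly random entry has $\E h(S)\ge1/M$. In the latter case, Lemma~\ref{lem:coin} with $\beta=1/(4M)$ gives a random coin of expected signal at least $\mu=c/(M\log M)$. By Proposition~\ref{prop:small} with $b=2$, we may apply Proposition~\ref{prop:levin} with $a=1$ and this $\mu$. It errs with probability at most $0.05$ and uses $O(M\log^4M)=O(\kappa\log^5\kappa)$ queries. The starting points cost a further $N=O(\kappa)$ queries.
\end{proof}

\subsection{The $\bucket$ subroutine}

Let $\cB$ be the set of partitions $\cA$ of $\Omega$ that satisfy
\[
|\cA|\le1025\,\sigma^2\kappa^2
\qquad\text{and}\qquad
\sum_{A\in\cA}\cP(A)^{2/3}\le17(\sigma^2\kappa)^{2/3}.
\]
Since $\sigma^2\kappa\ge1$, every partition into at most two cells is in $\cB$.

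\begin{lem}\label{lem:partition}
There is a distribution on $\cB$, not depending on $\cQ$, such that $\E_{\cA}\,\dtv(\cP^{\cA},\cQ^{\cA})\ge\sigma$ whenever $\dtv(\cP,\cQ)>\eta$ and $D(\cQ)\le\sigma^2$.
\end{lem}

The proof rests on a geometric fact: an embedding of small energy $\cE$ must be clustered. If it were not, we could build from it an embedding that violates \eqref{eq:dual}.

\begin{lem}\label{lem:cluster}
Let $u$ be any embedding with $\cE(u)\le\lambda/(40L)$. There are a function $\rho:\Omega\to(0,1]$ with $\E\rho\le2\sigma$, a set of centers $\mathcal Z\subseteq\Omega$, and a partition of $\Omega$ into $A_0=\{\rho=1\}$ and cells $(A_z)_{z\in\mathcal Z}$, such that
\[
\|u_x-u_z\|\le2\rho(x)\ \text{ for }x\in A_z,\qquad
|\mathcal Z|\le1024\,\sigma^2\kappa^2,\qquad
\sum_{z\in\mathcal Z}\cP(A_z)^{2/3}\le16(\sigma^2\kappa)^{2/3}.
\]
\end{lem}

\begin{proof}
Let $d(x,y)=\|u_x-u_y\|$ and $B(x,r)=\{y:d(x,y)\le r\}$. Define
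\[
r(x)=\min\{r>0:\ r^3\,\cP(B(x,r))\ge\theta\},\qquad \rho(x)=\min(r(x),1),\qquad s=\E\rho .
\]
This radius and the greedy clustering below are adapted from Mettu and Plaxton \cite{MP03}. Since $B(y,r+d(x,y))\supseteq B(x,r)$, both $r$ and $\rho$ are $1$-Lipschitz for $d$.

\emph{The average radius is small.}
For $j\ge0$, let $\phi_j$ be the piecewise linear tent on $(0,1]$ that equals $2^{-j}$ at $2^{-j}$ and vanishes outside $(2^{-j-1},2^{-j+1})$. Each tent is $2$-Lipschitz, at most two are nonzero at any point, and $\sum_j\phi_j(a)=a$. The Gaussian kernel is positive semidefinite, so there are unit vectors $\Psi_j(x)$ with $\ip{\Psi_j(x)}{\Psi_j(y)}=\exp(-L4^jd(x,y)^2)$. Put
\[
v_x=\bigoplus_j\phi_j(\rho(x))\,\Psi_j(x).
\]
Then $\rho(x)/\sqrt2\le\|v_x\|\le\rho(x)$. Writing $d=d(x,y)$, we have
\begin{align*}
\|v_x-v_y\|^2&=\sum_j\big(\phi_j(\rho(x))-\phi_j(\rho(y))\big)^2+2\sum_j\phi_j(\rho(x))\phi_j(\rho(y))\big(1-e^{-L4^jd^2}\big)\\
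&\le16d^2+4Ld^2\le20Ld^2 .
\end{align*}
Hence $\cE(v)\le20L\,\cE(u)\le\lambda/2$.

If $\phi_j(\rho(x))\neq0$, then $2^{-j}<2\rho(x)$. It follows that
\[
0\le\ip{v_x}{v_y}\le2\rho(x)^2\exp\big(-Ld^2/(4\rho(x)^2)\big).
\]
When $d>\rho(x)/2$, the square of the exponential is at most $e^{-L/8}=\theta$. The remaining points $y$ have mass less than $8\theta/\rho(x)^3$, because $\rho(x)/2<r(x)$. Therefore
\[
\Gamma(v)^2\le\E\big[4\rho^4(8\theta/\rho^3+\theta)\big]\le36\,\theta s .
\]
Suppose that $s\ge2\sigma$, and let $a=\sqrt2\sigma/s<1$. Then $av$ is $\sigma$-feasible, $\cE(av)\le\lambda/2$, and $\Gamma(av)^2\le36\sqrt2\,\theta\sigma<\lambda^2/4$. This contradicts \eqref{eq:dual}. So $s<2\sigma$.

\emph{The clusters.}
Process the points with $r(x)<1$ in order of increasing $r(x)$. If an earlier center lies within distance $2r(x)$ of $x$, assign $x$ to such a center. Otherwise make $x$ a center and assign it to itself. Each $x\in A_z$ then has $d(x,z)\le2\rho(x)$ and $r(z)\le\rho(x)$. In particular, $\sum_z\cP(A_z)r(z)\le s$.

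The balls $B_z=B(z,r(z))$ around the centers are disjoint. Moreover, every $y\in B_z$ has $\rho(y)\ge r(z)/2$. Otherwise the center of $y$ would precede $z$ and lie within $r(z)+2r(y)\le2r(z)$ of $z$, so $z$ would not be a center. Consequently,
\[
|\mathcal Z|\le\sum_zr(z)^{-2}\le\frac1\theta\sum_zr(z)\,\cP(B_z)\le\frac{2s}\theta\le1024\,\sigma^2\kappa^2 .
\]
H\"older's inequality now gives
\[
\sum_z\cP(A_z)^{2/3}\le\Big(\sum_z\cP(A_z)r(z)\Big)^{2/3}\Big(\sum_zr(z)^{-2}\Big)^{1/3}\le16(\sigma^2\kappa)^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:partition}]
Let $\mathcal F$ be the set of all $\cQ$ with $\dtv(\cP,\cQ)>\eta$ and $D(\cQ)\le\sigma^2$. We show that for every finitely supported prior $\pi$ on $\mathcal F$, some $\cA\in\cB$ has $\E_{\cQ\sim\pi}\dtv(\cP^{\cA},\cQ^{\cA})\ge\sigma$. The minimax theorem then proves the lemma for each finite subset of $\mathcal F$. Compactness of the set of distributions on $\cB$ extends it to all of $\mathcal F$. So suppose that, for some $\pi$, every $\cA\in\cB$ has expected distance less than $\sigma$.

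\emph{Smoothing.}
For $\cQ\in\mathcal F$ put $g_{\cQ}=W^m\sqrt f$. Every $a\in[0,1]$ satisfies $(1-a^m)^2\le1-a^m$ and $m(1-a)a^{2m}\le1-a^m$. Applying these inequalities to the eigenvalues of $W$ gives
\[
\|g_{\cQ}-\sqrt f\|^2\le D(\cQ)\le\sigma^2,\qquad \cE(g_{\cQ})\le D(\cQ)/t\le\lambda/(40L).
\]
Both $g_{\cQ}$ and $\sqrt f$ have norm at most $1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:smooth}
\E_x|g_{\cQ}(x)^2-f(x)|\le2\sigma .
\end{equation}
Define $u_x=\big(\sqrt{\pi(\cQ)}\,g_{\cQ}(x)\big)_{\cQ}$. Then $\cE(u)=\E_\pi\cE(g_{\cQ})\le\lambda/(40L)$, so Lemma~\ref{lem:cluster} applies to $u$.

\emph{Long vectors.}
Let $Y=\{x:\|u_x\|>2\}$ and $b=\E[\|u_x\|^2\mathbf 1_Y(x)]$, so that $\cP(Y)\le b/4$. Our supposition, applied to the partition $\{Y,\Omega\setminus Y\}$, gives $\E_\pi\cQ(Y)\le\cP(Y)+\sigma$. By \eqref{eq:smooth}, $b\le\E_\pi\cQ(Y)+2\sigma\le b/4+3\sigma$. Thus $\cP(Y)\le\sigma$.

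\emph{The partition.}
Let $\cA$ consist of $A_0'=A_0\cup Y$ and the cells $A_z'=A_z\setminus Y$. Then $\cA\in\cB$ and $\cP(A_0')\le3\sigma$. For $x\in A_z'$, Cauchy--Schwarz gives
\[
\E_\pi|g_{\cQ}(x)^2-g_{\cQ}(z)^2|\le\|u_x-u_z\|\,\|u_x+u_z\|\le12\rho(x).
\]
Combining this with \eqref{eq:smooth},
\[
\E_\pi\sum_z\sum_{x\in A_z'}\cP(x)\,|f(x)-g_{\cQ}(z)^2|\le2\sigma+12\,\E\rho\le26\sigma .
\]
For any set $A$ and any number $a$, the triangle inequality gives
\[
\sum_{x\in A}\cP(x)|f(x)-1|\le2\sum_{x\in A}\cP(x)|f(x)-a|+|\cQ(A)-\cP(A)| .
\]
The left side is also at most $2\cP(A)+|\cQ(A)-\cP(A)|$. Use the first bound for each $A_z'$, with $a=g_{\cQ}(z)^2$, and the second for $A_0'$. We obtain
\[
\E_\pi\dtv(\cP,\cQ)\le3\sigma+26\sigma+\E_\pi\dtv(\cP^{\cA},\cQ^{\cA})<30\sigma<\eta .
\]
This contradicts the definition of $\mathcal F$.
\end{proof}

\paragraph{Query complexity}
In $\bucket$, an experiment is a partition drawn as in Lemma~\ref{lem:partition}, and its signal is $\dtv(\cP^{\cA},\cQ^{\cA})^2$. For $\cQ\in\mathcal F$, the expected signal is at least $\sigma^2$ by Jensen's inequality. Proposition~\ref{prop:vv} tests an experiment with $O(\sigma^2\kappa/\gamma)$ samples. So Proposition~\ref{prop:levin}, with $a=\sigma^2\kappa$ and $\mu=\sigma^2$, uses $O(\kappa\log^3\kappa)$ samples.

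If $\cQ=\cP$, both subroutines pass with probability at least $0.85$. If $\dtv(\cP,\cQ)>\eta$, then either $D(\cQ)>\sigma^2$ and $\walk$ rejects, or $\cQ\in\mathcal F$ and $\bucket$ rejects, in each case with probability at least $0.9$. This proves part 2 of Theorem~\ref{thm:main}. Theorem~\ref{thm:tolerant} uses the same walks and partitions, and is proved in Appendix~\ref{app:tolerant}.

If $\cS$ is not hereditary but its sets have size at most $b$, we can test the listed sets directly by Proposition~\ref{prop:small}. Part 2 then holds with an extra factor of $b$.

\section{Evaluation}\label{sec:eval}

We now evaluate the program on concrete instances with $\Omega\subseteq\{0,1\}^n$, for large $n$ and $\eta\le1/130$. Table~\ref{tab:results} lists the resulting bounds. Each lower bound on $\kappa$ comes from one explicit embedding, and each upper bound comes from the following lemma.

\begin{lem}\label{lem:mixture}
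Let $\cP=\sum_{j=0}^k\alpha_j\cP_j$ be a mixture with $\alpha_0\le\eta/2$. Suppose that $\sum_{j\ge1}\alpha_j\Var_{\cP_j}(v)\le\tau\Lambda(v)$ for every embedding $v$. Then $\kappa(\eta)\le4(\tau+\sqrt k)/\eta^2$.
\end{lem}
\begin{proof}
Let $v$ be $\eta$-feasible, and let $\bar v_j$ be its mean under $\cP_j$. The matrix $\sum_{j\ge1}\alpha_j\bar v_j\bar v_j^{\top}$ has rank at most $k$ and is dominated by $\E v_xv_x^{\top}$. So its trace is at most $\sqrt k\,\Gamma(v)$. Since $\sum_{j\ge1}\alpha_j\E_{\cP_j}\|v_x\|\ge\eta/2$, we get
\[
\eta^2/4\le\sum_{j\ge1}\alpha_j\big(\Var_{\cP_j}(v)+\|\bar v_j\|^2\big)\le\tau\Lambda(v)+\sqrt k\,\Gamma(v).\qedhere
\]
\end{proof}

\begin{table}[h]
\centering
\caption{Consequences of Theorem~\ref{thm:main}. The first row recovers the upper bound of \cite{N21}.}\label{tab:results}
\begin{tabular}{lll}
\toprule
Oracle & Target & $q(\eta)$\\
\midrule
$\pcond$ & arbitrary & $\tilde O(\sqrt n/\eta^2)$\\
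$\pcond$ & $\cP(x)\propto3^{|x|}$ on $\{0,1\}^n$ & $\tilde\Theta(n^{1/5}/\eta^2)$\\
Coordinate & mixture of $k$ components of relaxation time at most $\tau$ & $\tilde O((\tau+\sqrt k)/\eta^2)$\\
Coordinate & worst target with one-bit conditionals in $[0.01,0.99]$ & $\tilde\Theta(n^2/\eta^2)$\\
Sets of diameter at most $d$ & uniform on $\{0,1\}^n$ & $\tilde\Theta(n/(d\eta^2))$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Setting A - pair conditioning}

If $\cP(x)/\cP(y)\in[1/3,3]$, then $\|v_x-v_y\|^2\le\frac{16}3\Lambda(v)$. For an arbitrary target, take as components the dyadic probability buckets of \cite{N21,PM22}. Lemma~\ref{lem:mixture} applies with $\tau=O(1)$ and $k=n+\lceil\log_2(2/\eta)\rceil$, which gives the first row.

Now let $\cP(x)\propto3^{|x|}$, where $|x|$ is the Hamming weight, and put $r=\lceil n^{1/10}\rceil$. All but $\eta/2$ of the mass lies in $O(\sqrt{n\log(2/\eta)})$ consecutive weight layers. Group them into blocks of $r$ layers. Two points of a block are joined by a path of at most $r$ pairs whose probability ratios lie in $[1/3,3]$. So $\tau=O(r^2)$ and $k=O(n^{2/5}\sqrt{\log(2/\eta)})$, which gives $\kappa(\eta)=\tilde O(n^{1/5}/\eta^2)$.

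For the lower bound, choose $v$ with $\ip{v_x}{v_y}=\eta^2\exp(-(|x|-|y|)^2/r^2)$. A pair whose weights differ by $j$ has variance at most $3^{-j}\cdot2\eta^2j^2/r^2$, so $\Lambda(v)=O(\eta^2/r^2)$. Every layer has mass $O(1/\sqrt n)$, so $\Gamma(v)^2=O(\eta^4r/\sqrt n)$. Both $\Lambda(v)$ and $\Gamma(v)$ are therefore $O(\eta^2n^{-1/5})$.

For this target and fixed $\eta$, Theorem~\ref{thm:tolerant} gives a tolerant test with $\tilde O(n^{2/5})$ queries. The bound for $\mathsf{Barbarik3}$, which allows a wider tolerance, is linear in $n$.

\subsection{Setting B - the coordinate oracle}

Let $\cP$ be a mixture of $k$ distributions whose Glauber dynamics have relaxation time at most $\tau$. This means that $\Var_{\cP_j}(v)\le\tau\,\E_i\E_{\cP_j}\Var_{\cP_j}(v\mid x_{-i})$, where $i$ is a uniformly random coordinate. By the law of total variance,
\[
\sum_j\alpha_j\,\E_{\cP_j}\Var_{\cP_j}(v\mid x_{-i})\le\E_{\cP}\Var_{\cP}(v\mid x_{-i})\le\Lambda(v).
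\]
Lemma~\ref{lem:mixture} now gives the third row. The bounds of \cite{BCSV23,GHKO25} assume approximate tensorization of entropy, which is stronger than a spectral gap. They also depend on the smallest conditional probability and, for mixtures, on the smallest weight. Our bound depends on neither. Their testers, on the other hand, handle KL divergence and are computationally efficient.

Next, let $\Omega=\{0,1\}^n$ and suppose that all one-bit conditional probabilities lie in $[0.01,0.99]$. Any two points are joined by at most $n$ edges, so Lemma~\ref{lem:mixture} applies with $k=1$ and $\tau=O(n^2)$.

To see that this is tight, take a code $\mathcal C$ of size $2^{\Omega(n)}$ and minimum distance at least $n/4$. Let $\cP$ be the law of a uniform codeword with each bit flipped independently with probability $0.01$. Let $\phi$ equal $1$ on $[0,n/16]$, equal $0$ from $n/8$ on, and be linear in between. Put $v_x=2\eta\,(\phi(\mathrm{dist}(x,z)))_{z\in\mathcal C}$, using Hamming distance. At most one coordinate of $v_x$ is nonzero, and $v$ is $\eta$-feasible by Markov's inequality. We have $\Lambda(v)=O(\eta^2/n^2)$. Each ball of radius less than $n/8$ around a codeword has mass $2^{-\Omega(n)}$, so $\Gamma(v)=\eta^22^{-\Omega(n)}$. This gives the fourth row.

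\subsection{Setting C - sets of bounded diameter}

Let $\cP$ be uniform, and let $\cS$ consist of all sets of Hamming diameter at most $d$, where $1\le d\le n$. A random set of $d$ coordinates meets any fixed nonempty set of coordinates with probability at least $d/n$. By Fourier expansion, a random $d$-dimensional subcube therefore carries at least a $d/n$ fraction of the variance of $v$ on average. So Lemma~\ref{lem:mixture} applies with $k=1$ and $\tau=n/d$.

For the lower bound, write $x$ as a vector in $\{\pm1\}^n$ and put $v_x=\eta\,xx^{\top}/n$. Then $\Lambda(v)=O(\eta^2d/n)$ and $\Gamma(v)=O(\eta^2/n)$. This gives the last row, which interpolates between the known bounds for $d=1$ \cite{BCSV23} and $d=n$ \cite{FJOPS15}.

\section{Conclusion}\label{sec:conclusion}

For hereditary oracles, the cost of testing a sampler against a given target is governed by one semidefinite program. A feasible embedding yields a random sampler that is hard to detect, and a dual solution yields a tester. Two questions remain open. The first is an instance-wise characterization for families of large sets that are not hereditary, such as subcubes and intervals. Our lower bound applies to them, but we have no matching upper bound. The second is the exact cost of tolerance on each instance, which for pair oracles and fixed $\eta$ we locate only between linear and nearly quadratic in $\kappa$.

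\paragraph{Limitations}
We count queries only. The tester needs a full description of $\cP$, which is more than the sampling and evaluation access used in \cite{PM22}, and we do not claim that it can be constructed efficiently. As in earlier work, the oracle is assumed to return true conditional samples of $\cQ$. Our tolerance $\eta/512$ is narrower than that of $\mathsf{Barbarik3}$. Finally, as in \cite{VV17}, the upper and lower bounds evaluate $\kappa$ at different multiples of $\eta$, and they can be far apart when $\kappa$ changes sharply between those values.

\begin{thebibliography}{99}\small
\bibitem{BCG19} E. Blais, C. L. Canonne, and T. Gur. Distribution testing lower bounds via reductions from communication complexity. \emph{ACM Trans. Comput. Theory}, 2019.
\bibitem{BCSV23} A. Blanca, Z. Chen, D. \v{S}tefankovi\v{c}, and E. Vigoda. Complexity of high-dimensional identity testing with coordinate conditional sampling. \emph{COLT}, 2023.
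\bibitem{C20} C. L. Canonne. A short note on learning discrete distributions. arXiv:2002.11457, 2020.
\bibitem{CRS15} C. L. Canonne, D. Ron, and R. A. Servedio. Testing probability distributions using conditional samples. \emph{SIAM J. Comput.}, 2015.
\bibitem{CFGM16} S. Chakraborty, E. Fischer, Y. Goldhirsh, and A. Matsliah. On the power of conditional samples in distribution testing. \emph{SIAM J. Comput.}, 2016.
\bibitem{CM19} S. Chakraborty and K. S. Meel. On testing of uniform samplers. \emph{AAAI}, 2019.
\bibitem{FJOPS15} M. Falahatgar, A. Jafarpour, A. Orlitsky, V. Pichapati, and A. T. Suresh. Faster algorithms for testing under conditional sampling. \emph{COLT}, 2015.
\bibitem{FHQR24} D. J. Foster, Y. Han, J. Qian, and A. Rakhlin. Online estimation via offline estimation: an information-theoretic framework. \emph{NeurIPS}, 2024.
\bibitem{GHKO25} W. Gay, W. He, N. Kocurek, and R. O'Donnell. Sampling and identity-testing without approximate tensorization of entropy. arXiv:2506.23456, 2025.
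\bibitem{G17} O. Goldreich. \emph{Introduction to Property Testing}. Cambridge University Press, 2017.
\bibitem{J09} T. S. Jayram. Hellinger strikes back: a note on the multi-party information complexity of AND. \emph{RANDOM}, 2009.
\bibitem{KSTV26} J. Kleinberg, A. Saberi, X. Tan, and G. Velegkas. Learning distributions from multiple data providers. arXiv:2607.24732, 2026.
\bibitem{KMP25} G. Kumar \textcircled{r} K. S. Meel \textcircled{r} Y. Pote. Distance estimation for high-dimensional discrete distributions. \emph{AISTATS}, 2025.
\bibitem{MPC20} K. S. Meel, Y. Pote, and S. Chakraborty. On testing of samplers. \emph{NeurIPS}, 2020.
\bibitem{MP03} R. R. Mettu and C. G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 2003.
\bibitem{N21} S. Narayanan. On tolerant distribution testing in the conditional sampling model. \emph{SODA}, 2021. arXiv:2007.09895.
\bibitem{PM22} Y. Pote \textcircled{r} K. S. Meel. On scalable testing of samplers. \emph{NeurIPS}, 2022.
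\bibitem{SBXD06} J. Sun, S. Boyd, L. Xiao, and P. Diaconis. The fastest mixing Markov process on a graph and a connection to a maximum variance unfolding problem. \emph{SIAM Review}, 2006.
\bibitem{VV17} G. Valiant and P. Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.}, 2017.
\end{thebibliography}

\appendix
\section{Missing proofs}\label{sec:missing}

\subsection{Proofs of Propositions~\ref{prop:chain} and~\ref{prop:levin}}\label{app:tools}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
Let $e=\E_\mu\min(1,\sum_ih_i)$. Let $\tau$ be the first $i$ with $h_1+\dots+h_i>1/2$, or $\infty$ if there is none. The event $\tau=i$ is determined by $Y_{<i}$. Let $\tilde\nu$ use the kernels of $\nu$ for $i<\tau$ and those of $\mu$ afterwards. Put
\[
\Sigma=\sum_{i<\tau}h_i\le\tfrac12,\qquad A=\prod_{i<\tau}(1-h_i)\ge1-\Sigma,\qquad X=\sqrt{\tilde\nu/\mu},\qquad \tilde H=H(\mu,\tilde\nu).
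\]
Conditioning one step at a time shows that $\E_\mu[X/A]=1$. Also $\E_\mu X=1-\tilde H^2$, $\E_\mu(X-1)^2\le2\tilde H^2$, $\E_\mu\Sigma\le e$ and $\E_\mu\Sigma^2\le e/2$. By Cauchy--Schwarz,
\[
\tilde H^2=\E_\mu[X(1/A-1)]\le2\,\E_\mu[X\Sigma]\le2e+2\tilde H\sqrt e .
\]
So $\tilde H^2\le8e$. We have $\mu(\tau<\infty)\le2e$, and hence $\tilde\nu(\tau<\infty)\le36e$ by \eqref{eq:event}. The laws $\nu$ and $\tilde\nu$ agree on sequences with $\tau=\infty$, so $H^2(\tilde\nu,\nu)\le\dtv(\tilde\nu,\nu)\le36e$. The triangle inequality gives $H^2(\mu,\nu)\le2(8+36)e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:levin}]
Let $k=\lceil\log_2(2/\mu)\rceil$. Then $z\le\mu/2+\sum_{j=1}^k2^{1-j}\mathbf 1[z>2^{-j}]$. If $\E z\ge\mu$, some $j\le k$ therefore has $\Pr[z>2^{-j}]\ge2^j\mu/(4k)$.

For each $j\le k$, draw $\lceil20k/(2^j\mu)\rceil$ experiments and test each with $\gamma=2^{-j}$. Repeat each test $O(k)$ times, so that the error probabilities sum to at most $0.01$. Reject if any experiment fails. The draws miss a sufficient signal with probability at most $e^{-5}$, and the total cost is $O(ak^3/\mu)$.
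\end{proof}

\subsection{Proof of Lemma~\ref{lem:square}}\label{app:square}

Let $\Sigma=\E w_xw_x^{\top}$, so that $\|\Sigma\|_F\le\lambda$. We have $\|V_x\|=\|w_x\|$ and $V_x^2=w_xw_x^{\top}$.

(a) Since $\E(V_x-\bar V)^2\succeq0$, we have $\bar V^2\preceq\Sigma$, and so $\|\bar V\|_{\op}\le\sqrt\lambda\le\sigma/16$. The matrix $\bar V$ is positive semidefinite with trace $\sigma$. Hence $\|\bar V\|^2\le\|\bar V\|_{\op}\operatorname{tr}\bar V\le\sigma^2/16$. All three claims follow.

(b) We have $0\le\ip{V_x}{V_y}\le|\ip{w_x}{w_y}|$, so $\Gamma(V)\le\lambda$. Centering decreases the second-moment operator in the semidefinite order, so $\Gamma(U)\le\lambda$. If $w_x$ and $w_y$ have lengths $a,b$ and angle $\vartheta$, then
\[
\|V_x-V_y\|^2=(a-b)^2+2ab\sin^2\vartheta\le(a-b)^2+4ab(1-\cos\vartheta)\le2\|w_x-w_y\|^2 .
\]
Hence $\Lambda(U)\le\lambda$.

(c) Abbreviate $U_{x_i},w_{x_i}$ to $U_i,w_i$, and write $G^2=\sum_iU_i^2+\sum_{i\ne j}U_iU_j$. Put
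\[
X=\Big(\sum_{i\neq j}\ip{w_i}{w_j}^2\Big)^{1/2},\qquad X'=\Big\|\sum_{i\neq j}U_iU_j\Big\|_F .
\]
The matrix $\sum_iw_iw_i^{\top}$ has the same operator norm as the Gram matrix of the $w_i$, which is at most $1+X$. Also $U_i^2\preceq\frac12(w_iw_i^{\top}+\bar V^2)$ and $T\|\bar V^2\|_{\op}\le T\lambda\le1$. Thus $\|G\|_{\op}^2\le\frac12(2+X)+X'$.

Clearly $\E X^2\le T^2\lambda^2$. The products $U_iU_j$ with $i<j$ are orthogonal in expectation, because the $U_i$ are independent with mean zero. So
\[
\E X'^2\le4\binom T2\E\|U_1U_2\|_F^2\le2T^2\|\E U_1^2\|_F^2\le2T^2\lambda^2,
\]
where we used $0\preceq\E U_1^2\preceq\Sigma$. By Markov's inequality, $X,X'\le1$ except with probability $3T^2\lambda^2$. In that case $\|G\|_{\op}^2\le5/2$. \qed

\subsection{Proof of Lemma~\ref{lem:coin}}\label{app:coin}

We compare each point with groups of lighter points, an idea from \cite{CRS15,FJOPS15}. We may assume that $\cQ(S)>0$. Let $p=\cP_S$ and $p'=\cQ_S$. Number the points of $S$ so that $p_1\ge p_2\ge\cdots$. Let $G_i$ be the set of points after $i$, with $G_0=S$, and let $t_i=p(G_i)$. Let $\ell$ be the first index with $t_\ell\le\beta$.

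Let $\tilde H^2$ be the squared Hellinger distance between $p$ and $p'$ after $G_\ell$ is merged into one point. By \eqref{eq:event},
\[
h(S)\le\tilde H^2+\sqrt{p(G_\ell)p'(G_\ell)}\le3\tilde H^2+2\beta .
\]
Put $\Phi(A,B)=p'(A\cup B)\,h(A,B)$. A merged sample can be revealed by asking, for $i=1,\dots,\ell$ in turn, whether it equals $i$. Proposition~\ref{prop:chain} with $\mu=p'$ gives
\[
\tilde H^2\le88\sum_{i\le\ell}\Phi(\{i\},G_i).
\]
A term with $G_i$ empty is zero and can be dropped.

For nonempty $A,B$, let $F(A)=p'(A)/p(A)$ and
\[
\Psi(A,B)=\frac{p(A)p(B)}{p(A\cup B)}\big(\sqrt{F(A)}-\sqrt{F(B)}\big)^2 .
\]
A direct calculation gives $\Psi(A,B)=p'(A\cup B)\big(1-(1-h(A,B))^2\big)$. Hence $\Phi\le\Psi\le2\Phi$.

Split each $G_i$ into groups. If $t_i\le p_i$, use a single group. Otherwise, since every point of $G_i$ has mass at most $p_i$, a greedy procedure gives groups $B$ with $p_i\le p(B)\le3p_i$. The map $a\mapsto(\sqrt{F(\{i\})}-\sqrt a)^2$ is convex, and $F(G_i)$ is the $p$-weighted average of the values $F(B)$. Therefore
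\[
\Psi(\{i\},G_i)\le\sum_B\alpha_{i,B}\Psi(\{i\},B),\qquad\text{where }\ \alpha_{i,B}=\frac{p_i+p(B)}{t_{i-1}} .
\]

Fix a point $x$, and add up $\alpha_{i,B}$ over the coins $(\{i\},B)$ with $i\le\ell$ that contain $x$. The coins with $i=x$ contribute at most $2$. The coins with $x\in B$ contribute at most $4\sum_{i\le\ell}p_i/t_{i-1}$. This is at most $4(1+\ln(1/\beta))$, because $p_i/t_{i-1}\le\ln(t_{i-1}/t_i)$ and $t_{\ell-1}>\beta$. So the total is at most $\Delta=6+4\ln(1/\beta)$.

Now query $S$ to get $x\sim p'$. Choose each coin $(\{i\},B)$ that contains $x$ with probability $\alpha_{i,B}/\Delta$. With the remaining probability, choose a coin with one empty side, whose signal is zero. The expected signal is $\Delta^{-1}\sum_{i,B}\alpha_{i,B}\Phi(\{i\},B)$, which is at least $\tilde H^2/(176\Delta)$. \qed

\subsection{Proof of Theorem~\ref{thm:tolerant}}\label{app:tolerant}

We use the parameters in \eqref{eq:params}. Call $\cQ$ \emph{close} if $d_\infty(\cP,\cQ)\le\eta/512=\sigma/16$.

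\paragraph{Screening the walks}
Run $N$ walks from samples of $\cQ$. A \emph{move} is a step from $x$ to some $y\neq x$, necessarily through $S=\{x,y\}$. Give it length $1/(\cP_S(x)\cP_S(y))$. Let $\ell$ be the total length of the moves of a walk. A walk started from $\cP$ has $\E\ell\le2t$, so $\E\ell\le4t$ when $\cQ$ is close. Reject if the lengths of all the walks sum to more than $400Nt$.

For each move, spend $O(\log\kappa)$ times its length in queries to $S$. By Chernoff bounds, this lets us pass if $\cQ_S\ge\frac34\cP_S$ at both points, and reject if $\cQ_S<\frac12\cP_S$ at either point, with total error at most $0.01$. A close $\cQ$ passes. A walk that enters a point with $\cQ(y)=0$ is rejected at the first such move. So we may assume that $\cQ_S\ge\frac12\cP_S$ on every move.

\paragraph{Estimating the ratio along a walk}
We use negative binomial estimators, as in \cite{N21,KMP25}. Consider a walk of length $\ell>0$, and let $K=C\ell/\sigma^2$ for a large constant $C$. For a move from $x$ to $y$, query $S$ until $x$ has appeared $j=\lceil K/\cP_S(y)\rceil$ times. Multiply the number of appearances of $y$ by $\cP(x)/(j\,\cP(y))$. The result is an unbiased estimate of $f(y)/f(x)$, with relative variance $1/(j\,\cQ_S(y))\le2/K$. Its expected cost $j/\cQ_S(x)$ is at most $4K$ times the length of the move.

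A walk has at most $\ell$ moves. The product of their independent estimates is thus unbiased for $\varrho=f(X_m)/f(X_0)$, with relative variance at most $e^{2\ell/K}-1$. Abort a run once it exceeds $400K\ell$ queries, and take the median of $O(\log\kappa)$ runs. By Chebyshev's and Markov's inequalities, with probability at least $0.99$ this estimates $\varrho$ within a factor $1\pm\sigma/16$ for all $N$ walks. A walk with no moves has $\varrho=1$. Reject if some estimate is below $1-\sigma/4$. The cost is
\[
O\Big(\sigma^{-2}\log\kappa\sum_{\text{walks}}\ell^2\Big)=O\big(\sigma^{-2}(Nt)^2\log\kappa\big)=O(\kappa^2\eta^{-2}\log^3\kappa).
\]

If $\cQ$ is close, then $\varrho\ge1-\sigma/8$ on every walk, and this stage passes. On the other hand, the symmetry of $J$ gives $D(\cQ)=\E\big[\max(0,1-\sqrt\varrho)^2\big]$ for a walk started from $\cQ$. If $D(\cQ)>\sigma^2$, each walk therefore has $\varrho\le1-\sigma/2$ with probability at least $3\sigma^2/4$. With probability at least $0.99$ one of the $N$ walks does, and we reject.

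\paragraph{The buckets}
Draw $\lceil10/\sigma\rceil$ partitions from the distribution of Lemma~\ref{lem:partition}. A distribution on $k$ points is learned to distance $\gamma$, with error probability $\delta$, from $O((k+\log(1/\delta))/\gamma^2)$ samples \cite{C20}. Each partition has $O(\sigma^2\kappa^2)$ cells. So one shared set of $O(\kappa^2)$ samples estimates all the distances $\dtv(\cP^{\cA},\cQ^{\cA})$ within $\sigma/8$, with probability at least $0.99$. Reject if some estimate exceeds $\sigma/4$, and accept otherwise.

If $\cQ$ is close, all these distances are at most $\sigma/32$, and this stage passes. If $\dtv(\cP,\cQ)>\eta$ and $D(\cQ)\le\sigma^2$, each partition has distance at least $\sigma/2$ with probability at least $\sigma/2$. With probability at least $1-e^{-5}$ one of them does, and we reject. In every case, the error probabilities sum to less than $1/3$. \qed

\end{document}
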